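\documentclass[reqno,a4paper,oneside,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}

\title[Invariant functions of Chern numbers]{Topologically invariant functions of Chern numbers and the Milnor-Hirzebruch problem on a fixed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an arbitrary function of the Chern numbers of smooth irreducible projective varieties is an invariant of the underlying oriented manifold if and only if it depends only on the Euler characteristic and the oriented cobordism class. For rational linear functions this is Kotschick's answer to a question of Hirzebruch. In dimension $n\geq 3$ we show also that one simply connected manifold carries projective structures realising all admissible classes in a ball around a prescribed complex cobordism class $\alpha$, with radius proportional to $(-1)^nTd(\alpha)$, once this number is large. The remaining values of the Todd genus are reached by a construction of diffeomorphic elliptic threefolds.
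\end{abstract}

\maketitle

\section{Introduction}

By the results of Milnor and Novikov \cite{M60,N62}, to know the Chern numbers of a complex $n$-fold $X$ is to know its class $[X]$ in the complex cobordism group of complex dimension $n$, which we denote by $\Omega_n$. In this paper a {\it variety} is a smooth irreducible complex projective variety, and all diffeomorphisms and homeomorphisms preserve orientation.

Buchstaber and Veselov \cite{BV}, having identified the coefficients of the Chern-Dold character with the theta divisors, end their paper by recalling two questions of Hirzebruch. The first asks which sets of Chern numbers are realised by varieties \cite{H58}. The second asks which linear combinations of Chern numbers are topological invariants of varieties \cite{H54}.

The first diffeomorphic varieties with different Chern numbers were found by Borel and Hirzebruch \cite{BH}. Kotschick \cite{K08,K12} proved that the invariant rational linear combinations are spanned by the Euler and Pontryagin numbers. The almost complex case is due to Kahn \cite{Ka}, and the analogue for Hodge numbers to Kotschick and Schreieder \cite{KS}.

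These results describe the span of the differences $[X']-[X]$ of diffeomorphic varieties. They do not say at which classes $[X]$ such pairs occur. This leaves room for non-linear invariants, such as inequalities between Chern numbers, or special values which a diffeomorphism has to preserve. Our main result is that there are none besides the obvious ones.

\begin{Theorem}\label{A}
Let $f$ be any function of the Chern numbers of $n$-dimensional varieties, with values in any set. The following are equivalent:
\begin{enumerate}
\item $f$ takes equal values on diffeomorphic varieties;
\item $f$ takes equal values on homeomorphic varieties;
\item $f$ is a function of the Euler characteristic, the Pontryagin numbers and the Stiefel-Whitney numbers.
\end{enumerate}
\end{Theorem}

For example, every topologically invariant property of the triple $(c_1^3,c_1c_2,c_3)$ of a projective threefold is a property of $c_3$ alone.

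The proof treats the two questions of Hirzebruch together, since one has to prescribe the Chern numbers of several projective structures on the same manifold. Let $e$ be the Euler characteristic, let $\rho:\Omega_n\to\Omega^{SO}_{2n}$ be the forgetful map, and put
$$\mathcal K_n=\ker e\cap\ker\rho\subset\Omega_n .$$
The classes of two complex structures on one oriented manifold differ by an element of $\mathcal K_n$. We prove the following converse, in which $\|\alpha\|$ is the largest absolute value of a Chern number of $\alpha$.

\begin{Theorem}\label{B}
For every $n\geq3$ there is a constant $C$ with the following property. For any $\alpha\in\Omega_n$ with $\tau:=(-1)^nTd(\alpha)\geq C$ there is a closed simply connected oriented manifold $M$ such that every class $\alpha'\in\Omega_n$ with
$$\alpha'-\alpha\in\mathcal K_n,\qquad \|\alpha'-\alpha\|\leq\tau/C$$
is represented by a projective complex structure on $M$.
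\end{Theorem}

The varieties here are blow-ups of complete intersections, and their Todd genus has the same sign $(-1)^n$ as that of the theta divisors. To reach the other values we need a different construction.

\begin{Theorem}\label{C}
For every $n\geq3$ and every integer $t$ there are diffeomorphic $n$-dimensional varieties with Todd genera $t$ and $t-6$.
\end{Theorem}

Several ingredients come from earlier work. Diffeomorphic complete intersections were studied by Libgober and Wood \cite{LW}, and by Kreck and Traving using modified surgery \cite{Kr}. We compare them through fibrewise power maps, following Crowley and Nagy \cite{CN}, who build on Brumfiel and Madsen \cite{BrM}. Homeomorphisms of surfaces were used to produce diffeomorphic complex threefolds by LeBrun \cite{LeB} and Kotschick \cite{K08}. The use of isolated fixed points of an involution to reverse the sign of the Todd genus follows an example of Ein and Lazarsfeld \cite{EL}.

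The paper is organised as follows. Section 2 collects the facts we need from cobordism theory and surgery. In Section 3 we find the changes of Chern numbers produced by blow-ups over a point. In Section 4 we construct pairs of local complete intersections which surgery does not distinguish, and in Section 5 we assemble them to prove Theorem \ref{B}. Theorems \ref{C} and \ref{A} are proved in Section 6. The last section states what remains open.

\section{Complex cobordisms, oriented cobordisms and surgery}

We refer to Stong \cite{St} for the background. The ring $\Omega_U=\bigoplus\Omega_n$ is polynomial. Classes $y_n\in\Omega_n$ generate it if and only if their Milnor numbers are $s_n(y_n)=\pm m_n$, where $m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$ otherwise. By Solomadin and Ustinovskiy \cite{SU} the generators can be chosen among toric varieties, so toric varieties span each $\Omega_n$.

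Let $u$ be the first Chern class of a line bundle $L$ in complex cobordisms. The first Chern class of $L^a$ is $[a](u)=\beta(a\beta^{-1}(u))$, where by \cite{BV} the Chern-Dold series is
$$\beta(z)=z+\sum_{n\geq1}[\Theta^n]\frac{z^{n+1}}{(n+1)!},\qquad s_n(\Theta^n)=-(n+1)!,$$
with $\Theta^n$ a smooth theta divisor. Put
$$\kappa(u)=-\frac{[-1](u)}{u}=1+\sum_{n\geq1}\kappa_nu^n,\qquad \kappa_n\in\Omega_n .$$
For odd $n$ we have $\kappa_n\equiv-2[\Theta^n]/(n+1)!$ modulo decomposables, so $s_n(\kappa_n)=2$. Away from the prime $2$ the next statement is well known, cf.\ \cite{BM}.

\begin{prop}\label{ker}
The kernel of $\rho:\Omega_U\to\Omega^{SO}_*$ is the ideal $\mathfrak a=(\kappa_1,\kappa_2,\dots)$.
\end{prop}

\begin{proof}
In oriented cobordisms conjugation of a line bundle changes the sign of its Euler class, so $\mathfrak a\subset\ker\rho$. Choose generators with $y_n=\kappa_n$ for $n=2^k-1$, and with $s_n(y_n)=1$ for the other odd $n$. Let $\mathfrak o$ be the ideal generated by all $y_n$ with $n$ odd. The even generators freely generate $\Omega^{SO}_*\otimes\Q$, so $\ker\rho\subset\mathfrak o$.

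By Milnor \cite{M65} the image of $\Omega_U$ in unoriented cobordisms is a polynomial algebra over $\mathbb F_2$ with one generator in each complex degree not of the form $2^k-1$. Counting dimensions, we see that the kernel of this map is $\mathfrak b=(2,y_1,y_3,y_7,\dots)$. Thus $\ker\rho$ lies in $\mathfrak o\cap\mathfrak b$, which is generated by the $y_{2^k-1}$ and the $2y_n$ with $n$ odd.

For odd $n\neq2^k-1$ the class $\kappa_n-2y_n$ is a polynomial in $y_1,\dots,y_{n-1}$ lying in $\mathfrak o\cap\mathfrak b$. By induction $2y_n\in\mathfrak a$, and so $\mathfrak o\cap\mathfrak b\subset\mathfrak a$.
\end{proof}

Let $\xi$ be a stable oriented real bundle over a connected complex $K$ with finite skeleta. A {\it normal map} to $(K,\xi)$ is a map from a manifold to $K$ together with an isomorphism of its stable normal bundle with the pullback of $\xi$. The zero set of a transversal section of a bundle $E$ over a closed manifold $Y$ has a normal map to $(Y,E-TY)$, whose bordism class does not depend on the section.

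\begin{Theorem}[Kreck {\cite[Theorems C, D and Section 4]{Kr}}]\label{kreck}
Let $M_0,M_1$ be compact connected $2n$-manifolds, $n\geq3$, with identified (possibly empty) boundaries and $e(M_0)=e(M_1)$. Suppose that they have $n$-connected normal maps to $(K,\xi)$ which are bordant relative to the boundary. Then for some $g$ the identification extends to a diffeomorphism
$$M_0\#g(S^n\times S^n)\cong M_1\#g(S^n\times S^n).$$
If the manifolds are closed and simply connected, and either $n$ is odd or $M_0$ has a connected summand $S^n\times S^n$, then $M_0\cong M_1$.
\end{Theorem}

\section{Blow-ups and the kernel of the Todd genus}

A {\it model} of dimension $m\geq2$ is a smooth $Y$ with a projective birational morphism $\pi:Y\to\C^m$ which is an isomorphism away from the origin. Each line bundle on $Y$ is $\OO(D)$ for a unique divisor $D$ supported on $\pi^{-1}(0)$, so it is trivialised outside $\pi^{-1}(0)$.

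If $L$ is $\pi$-very ample, then $\pi_*L$ is an ideal containing a power of the maximal ideal $\mathfrak m$ of the origin, and $Y$ is its blow-up. Hence a model can be {\it inserted} at any point of an $m$-dimensional variety, and the result is a variety. As a smooth operation, this is the connected sum with a simply connected manifold depending only on $Y$.

\begin{Lemma}\label{toric}
Let $N_1,\dots,N_c$ be line bundles on a toric variety $Z$, with $N_1^{-1}$ ample and $m=\dim Z+c\geq2$. Then the total space $U$ of $\bigoplus N_i$ is an invariant open subset of a toric model, with $Z\subset\pi^{-1}(0)$.
\end{Lemma}

\begin{proof}
Let $T$ be the open torus of $U$. For large $a$ some eigensection of $N_1^{-a}N_2^{-1}\cdots N_c^{-1}$ vanishes on the toric boundary of $Z$. It gives a character of $T$ which is regular on $U$ and vanishes on $U\setminus T$. Such characters are the lattice points of an open cone, so they include a basis $z_1,\dots,z_m$ of the character lattice. We get a birational morphism $U\to\C^m$ sending $U\setminus T$ to $0$.

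Choose monomials $\mu_0,\dots,\mu_k$ in the $z_i$ defining a locally closed embedding of $U$ in $\CP^k$. They generate an invertible ideal on $U$, which contains all $z_i^l$ for large $l$. So $U$ is open in the blow-up of the ideal $(\mu_0,\dots,\mu_k,z_1^l,\dots,z_m^l)$. It remains to take a projective toric resolution which does not change the smooth locus.
\end{proof}

Let $\Sigma\subset\Omega_n$ be the set of differences $[\widetilde X]-[X]$, where $\widetilde X$ is obtained from $X$ by inserting models at finitely many points. The difference depends only on the models. Thus $\Sigma$ is a semigroup, and it lies in $\ker Td$ by birational invariance.

\begin{prop}\label{blow}
For $n\geq3$ we have $\Sigma=\ker(Td:\Omega_n\to\Z)$.
\end{prop}

\begin{proof}
Let $b(Z;N_1,N_2)$ be the change of the cobordism class under the blow-up of a submanifold $Z$ with normal bundle $N_1\oplus N_2$. It is polynomial in the cohomology classes $u=c_1(N_1)$, $v=c_1(N_2)$, and
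$$b(Z_0\times Z;N_1,N_2)=[Z_0]\,b(Z;N_1,N_2).$$
For $\dim Z=k-2$ the formula for the Chern character of a blow-up gives
$$s_k\big(b(Z;N_1,N_2)\big)=\int_Z\left(\frac{(v-u)^k-v^k}{u(v-u)}+\frac{(u-v)^k-u^k}{v(u-v)}\right)=\int_Z\sum_{i=0}^{k-2}\sigma_iu^iv^{k-2-i},$$
where
\begin{equation}\label{sig}
(1-z)\sum_i\sigma_iz^{i+1}=(1-z)^k\big(1-(-1)^kz\big)-(1-z^{k+1}).
\end{equation}
In particular $\sigma_0=-k-(-1)^k$.

{\it Step 1: $\Sigma$ generates $\ker Td$ as a group.} We claim that $\gcd(\sigma_i)=m_k$ for $k\geq2$. For even $k$, by (\ref{sig}) this is the greatest common divisor of the $\binom{k+1}{i}$ with $1\leq i\leq k$, which is $m_k$. Let $k$ be odd and let a prime $p$ divide all $\sigma_i$. Then $1$ is a root of $z^{k+1}-1$ modulo $p$ of multiplicity at least $k$. So $k+1$ is a power of $p$, whence $p=2$ and $\sigma_0\equiv2\bmod4$. Since $m_k$ divides every Milnor number, the claim follows.

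Consequently the ideal generated by the classes $b(\CP^i\times\CP^j;\OO(1,0),\OO(0,1))$ contains a polynomial generator in each degree $k\geq2$. As $Td(\CP^1)=1$, its part of degree $n$ is $\ker Td$. So $\ker Td$ is spanned by the $b(Z;N_1,N_2)$ with $Z$ toric.

If $N_1^{-1}$ is ample, such a class is a difference of two elements of $\Sigma$ by Lemma \ref{toric}. The general case follows by twisting $N_1$, because the value of a polynomial at $0$ is an integer combination of its values at large integers.

{\it Step 2: two inequalities.} We will show that a real linear functional $\varphi$ which is non-negative on $\Sigma$ vanishes on $\ker Td$. Then the convex cone of $\Sigma$ is $\ker Td\otimes\mathbb R$. So $\Sigma$ contains a negative multiple of each of its elements and is a group, which proves the proposition. We use two observations.

(a) Let $Z,N_i$ be as in Lemma \ref{toric}, with $\dim Z+c=n-1$. Let $\gamma$ be the change of class under a smooth projective modification of the total space of $\bigoplus N_i\oplus\OO$ along the zero section. Then $\varphi(\gamma)\geq0$. Indeed, apply the lemma to $Z\times\CP^1$ and the bundles $N_1\boxtimes\OO(-1),N_2,\dots,N_c$, and perform the modification along $l$ fibres $Z\times\{pt\}$. This gives $\gamma_0+l\gamma\in\Sigma$ for all $l\geq0$, with $\gamma_0$ fixed.

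(b) Let $Z$ be toric of dimension $n-3$, and embed $Z\times\CP^2$ as a divisor over the origin in a model. Blow up $Z\times C_d$, where $C_d$ is a smooth plane curve of degree $d$. The value of $\varphi$ on the change of class is bounded below as $d\to\infty$.

{\it Step 3: the case $n=3$.} On $\ker Td$ we can write $\varphi=\lambda c_1^3+\mu c_3$. Blowing up a point changes $(c_1^3,c_3)$ by $(-8,2)$, so $\mu\geq4\lambda$. Blowing up a curve $C$ of genus $g$ changes it by $(2K\cdot C+2g-2,\,2-2g)$. Observation (a) for $\CP^1$ with normal bundle $\OO(-k)\oplus\OO$ and $k\to\infty$ gives $\lambda\geq0$, and (b) gives $\lambda\geq\mu$. Hence $\lambda=\mu=0$.

{\it Step 4: the case $n\geq4$.} Let $Y$ be a toric model of dimension $n-1$. For $\lambda\in\Z^{n-1}$ the associated $Y$-bundle over $\CP^1$ is a modification of the total space of $\bigoplus\OO(\lambda_i)$. Its class $\gamma(Y,\lambda)$ is an affine function of $\lambda$, since the base is a curve. By (a), $\varphi(\gamma(Y,\lambda))\geq0$ whenever one $\lambda_i$ is negative and another is zero. As $n-1\geq3$, any given coordinate can be left free. So $\varphi(\gamma(Y,\lambda))$ does not depend on $\lambda$.

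Apply this to the model given by Lemma \ref{toric} for $(Z;N_1,N_2)$ with $\dim Z=n-3$, and to its blow-up along $Z$. Take $\lambda$ in the subtorus scaling $N_1,N_2$, and subtract. We find that
$$\varphi\big(b(Z\times\CP^1;N_1\boxtimes\OO(k_1),N_2\boxtimes\OO(k_2))\big)$$
is independent of $k_1,k_2$. By polynomiality this holds for all $N_1$. Hence $\varphi$ vanishes on the ideal generated by the classes
$$b\big((\CP^1)^{k-2};\OO,\OO(1,\dots,1,1)\big)-b\big((\CP^1)^{k-2};\OO,\OO(1,\dots,1,0)\big),\qquad k\geq3 .$$
They have $s_k=(k-2)!\,\sigma_0\neq0$ and zero $\chi_y$-genus. Since $\chi_y$ is injective on each graded piece of $\Q[\CP^1,\CP^2]$, the functional $\varphi$ factors through $\chi_y$.

A blow-up along $Z$ of codimension $2$ changes $\chi_y$ by $-y\chi_y(Z)$. So the value of $\varphi$ on it is a linear function $\psi(Z)$ of $\chi_y(Z)$. By (a), $\psi\geq0$ on toric varieties. Since $[C_d]=(1-g(C_d))[\CP^1]$, observation (b) then shows that $\psi$ vanishes on all multiples of $[\CP^1]$. Thus $\psi=0$ for odd $n$, and $\psi$ is a multiple of the signature for even $n$. Toric varieties of even dimension $n-2\geq2$ have signatures of both signs, so $\psi=0$ in this case too. By Step 1, $\varphi$ vanishes on $\ker Td$.
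\end{proof}

\section{Power maps and local complete intersections}

Fix $n\geq3$. Let $Y$ be a model of dimension $n+r$ with line bundles $L_1,\dots,L_r$, and put $E=\bigoplus L_j$. A transversal smooth section of $E$ equal to $(1,\dots,1)$ outside a compact set has a closed zero set, with a normal map to $(Y,E-TY)$. We write $[\G]\in\Omega_n$ for its class, where $\G=(Y;L_1,\dots,L_r)$. We call $\G$ a {\it germ} if all $L_j$ are $\pi$-very ample.

Let $K$ be the $(2n+2)$-skeleton of a finite complex homotopy equivalent to $Y$. Two germs on the same $Y$, with bundles $E$ and $E'$, are {\it twins} if there is a stable isomorphism $E|_K\cong E'|_K$ of oriented real bundles under which their zero sets are normally bordant.

\begin{prop}\label{twins}
For some $r\geq2$ every element of $\ker\rho\subset\Omega_n$ is a sum of differences $[\G']-[\G]$ of twins with $r$ line bundles.
\end{prop}

The twins will come from relations between the power maps $L\to L^d$, $z\mapsto z^d$, and their Whitney sums. Call two such maps $\phi:V\to W$ and $\phi':V\to W'$ {\it equivalent} if there is a stable oriented real isomorphism $\theta:W\to W'$ such that $\theta\phi$ and $\phi'$ are stably homotopic as maps of the fibrewise one-point compactifications.

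\begin{Lemma}\label{power}
Let $N\geq4$ be a power of a prime $p$. There are integers $A\geq c>0$ and positive integers $a_j,d_j,d_j'$, $1\leq j\leq A$, with the following properties.
\begin{enumerate}
\item Modulo $N$ we have $c\equiv a_j\equiv d_j\equiv1$, while $d'_j\equiv-1$ for $j\leq c$ and $d_j'\equiv1$ for $j>c$.
\item For any line bundles $L,M$ on a complex of dimension at most $2n+2$, the power maps from $\bigoplus_j(L^{a_j}\oplus M^{a_j})$ to
$$\bigoplus_j(L^{a_jd_j}\oplus M^{a_jd_j'})\qquad\text{and to}\qquad\bigoplus_j(L^{a_jd_j'}\oplus M^{a_jd_j})$$
are equivalent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F_D$ be the homotopy fibre of $BSO\to BSG[1/D]$. It is an infinite loop space with finitely generated homotopy groups, and for $p\nmid D$ its localisation at $p$ is $(G/O)_{(p)}$. A power map $\phi:V\to W$ over $K$ whose degree divides a power of $D$ has a normal invariant $\eta(\phi)\in[K,F_D]$, cf.\ \cite{BrM,CN}. This is the bundle $W-V$, with its localised spherical fibration trivialised by $\phi/\deg\phi$. It is additive under Whitney sums. Write $\eta_d(L)$ for the invariant of $L\to L^d$.

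Let $H$ be the Hopf bundle and let $\Gamma=[\CP^{n+1},(G/O)_{(p)}]$. We first show that for any $b$
\begin{equation}\label{cont}
\eta_q(H)\in p^b\Gamma\quad\text{if $q+1$ is divisible by a sufficiently high power of $p$.}
\end{equation}
Let $h$ be the spectrum of $(G/O)_{(p)}$ truncated above degree $2n+3$. It suffices to show that $\eta_q(H)$ vanishes in $(h/p^b)^0(\CP^\infty)$. The spectrum $h/p^b$ has finitely many non-zero homotopy groups, and they are finite $p$-groups. Since $B\Z/p^\infty\to\CP^\infty$ is a mod $p$ homology isomorphism, the finite group $(h/p^b)^0(\CP^\infty)$ is the inverse limit of the groups $(h/p^b)^0(B\Z/p^j)$. So it injects into $(h/p^b)^0(\Lambda)$ for a finite skeleton $\Lambda$ of some $B\Z/p^j$.

If $p^j$ divides $q+1$, then conjugation identifies $H^q$ with $H$ over $\Lambda$. The power map becomes the map induced by the $\Z/p^j$-equivariant self-map $z\mapsto\bar z^q$ of $S^2$. This map has degree $-q$, and degree $1$ on the fixed sets of all non-trivial subgroups. By Segal's theorem (see \cite{tD}) its stable class is the element
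$$1-\frac{q+1}{p^j}\,[\Z/p^j]$$
of the Burnside ring. The reduced stable cohomotopy group $\tilde\pi^0(\Lambda)$ is finite. So if $q+1$ is divisible by a high enough power of $p$, this element is $p$-locally the constant $-q$ over $\Lambda$. After correcting the orientation by a reflection in a trivial summand, we see that $\eta_q(H)$ vanishes on $\Lambda$. This proves (\ref{cont}).

Put $\ell=N+1$. The components of the Pontryagin character of $\eta_\ell(H^a)$ are non-zero constants times $a^{2i}$. So by Vandermonde the classes $\eta_\ell(H^a)$ with $a>0$, $a\equiv1\bmod N$, span a $\Z_{(p)}$-submodule containing some $p^b\Gamma$. Choose $q>0$ with $q\equiv-1\bmod N$ as in (\ref{cont}), and put $D=q^2\ell$. In $[\CP^{n+1},F_D]$ we obtain a relation
$$c\,\eta_q(H)=\sum_ac_a\eta_\ell(H^a)$$
with integer coefficients and $c$ prime to $p$. Multiplying it by an integer, we may assume that $c>0$ and $c\equiv1\bmod N$.

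As the triples $(a_j,d_j,d_j')$ take first $c$ copies of $(1,1,q)$. Then for each $a$ take $|c_a|$ copies of $(a,\ell,1)$ if $c_a>0$, or of $(a,1,\ell)$ if $c_a<0$. It is enough to treat the universal case $K=\CP^{n+1}\times\CP^{n+1}$. The two maps $\phi,\phi'$ in the lemma have the same degree $\prod d_jd_j'$ and the same normal invariant. Hence for some $\theta$ the difference $\theta\phi-\phi'$ is killed by a power of $D$.

This difference lies in a twisted cohomotopy group. Its skeletal filtration has quotients which are subquotients of $H^i(K;\pi_i^s)$, and adding a power map of degree $d$ acts on them as multiplication by $d$. So the difference vanishes after we append sufficiently many triples $(1,D,D)$. As $D\equiv1\bmod N$, the congruences still hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twins}]
Take integers as in Lemma \ref{power}, a toric variety $Z$ of dimension $n-i$ with $1\leq i\leq n$, and any $w\geq0$. By Lemma \ref{toric} the variety
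$$P=\CP^{A+i}\times\CP^A\times\CP^w\times Z$$
is a compact divisor in a model $Y$, and every line bundle on $P$ extends to $Y$. Let $L,M,R$ extend the hyperplane bundles of the first three factors. Define collections of $r=2A+w+1$ line bundles by
\begin{align*}
\G&=(Y;\ \OO(P),\ R,\dots,R,\ L^{a_jd_j},\ M^{a_jd_j'}),\\
\G'&=(Y;\ \OO(P),\ R,\dots,R,\ L^{a_jd_j'},\ M^{a_jd_j}),
\end{align*}
with $w$ copies of $R$ and $1\leq j\leq A$.

Tensor each of $\OO(P),R,L,M$ with the $l$-th power of a $\pi$-ample bundle. For large $l$ we get two germs, and they are twins. Indeed, let $V$ be the sum of the corresponding line bundles with all $d_j,d_j'$ replaced by $1$. The two zero sets represent the images of one normal bordism class, that of the zero set for $V$, under the maps of Thom spectra induced by the two power maps. These maps are equivalent over $K$ by Lemma \ref{power}.

The difference of the two classes is a polynomial in $l$. So its value $[\G']-[\G]$ at $l=0$ is an integer combination of differences of twins with the same $r$. We now compute this value. The bundle $\OO(P)$ cuts out $P$, and therefore
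$$[\G']=\Big(\prod_ja_jd_j\Big)\Big\langle\prod_j\frac{[a_jd_j'](u)}{u},\CP^i\Big\rangle[Z],\qquad\langle u^j,\CP^i\rangle=[\CP^{i-j}].$$
The formula for $[\G]$ is obtained by exchanging $d_j$ and $d_j'$. Neither depends on $w$.

The coefficients of $[a](u)$ and of $\kappa(u)^a$ are polynomials in $a$. So for a given $p^k$ we can choose the power $N$ of $p$ so large that, modulo $(p^k,u^{n+1})$, we have $\kappa(u)^N\equiv1$, and $[a](u)/u\equiv1$ or $-\kappa(u)$ according as $a\equiv1$ or $-1\bmod N$. Then
$$[\G']-[\G]\equiv(-1)^c\big(\kappa_i+\kappa_{i-1}[\CP^1]+\dots+\kappa_1[\CP^{i-1}]\big)[Z]\mod p^k\Omega_n .$$
By Proposition \ref{ker} the right hand sides span $\ker\rho$.

Thus the group $S$ generated by all these differences satisfies $\ker\rho\subset S+p^k\Omega_n$ for every prime power $p^k$, and so $\ker\rho\subset S$. Finitely many of the differences generate $S$, and by the choice of $w$ we can give them the same $r$. Negative coefficients are absorbed by exchanging the twins.
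\end{proof}

\section{Projective structures on a fixed manifold}

Fix a finite list of germs with $r\geq2$ line bundles, and put $m=n+r$. Choose $k\geq1$ such that all their ideals $\pi_*L_j$ contain $\mathfrak m^k$. At some points $a$ of the grid
$$\{1,\dots,h\}^m\subset\C^m\subset\CP^m$$
place germs $\G_a=(Y_a;L_{1,a},\dots,L_{r,a})$ from the list. Let $Y$ be obtained from $\CP^m$ by inserting the $Y_a$, and let $\mathcal L_j=\OO(d)\otimes\bigotimes_aL_{j,a}$. Let $X\subset Y$ be the zero set of a general holomorphic section of $E=\bigoplus\mathcal L_j$. Write $X_d\subset\CP^m$ for the complete intersection obtained when there are no germs.

\begin{Lemma}\label{glue}
Let $h\geq4$ and $d\geq2kmh$. Then $X$ is a simply connected variety and
$$[X]=[X_d]+\sum_a[\G_a].$$
If $X'$ is obtained by replacing some of the germs by their twins, and $e(X')=e(X)$, then $X'$ is diffeomorphic to $X$.
\end{Lemma}

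\begin{proof}
The polynomials of degree less than $kh$ in each variable surject onto $\bigoplus_a\OO/\mathfrak m_a^k$. So the ideal sheaf $I_j=\bigcap_a\pi_*L_{j,a}$ is $(kmh+1)$-regular. Since $Y$ is its blow-up, $\mathcal L_j$ is very ample for all $d\geq kmh+2$. By the theorems of Bertini and Lefschetz, $X$ is smooth and $X\to Y$ is $n$-connected.

Take a transversal smooth section of $\OO(d)^{\oplus r}$ on $\CP^m$ equal to $(1,\dots,1)$ on small balls around the points $a$. Over these balls replace it by the sections defining the classes $[\G_a]$. This shows that $X$ is normally bordant to a disjoint union of a manifold of class $[X_d]$, lying in the complement $Q$ of the balls, and of the zero sets of the germs. The formula follows.

The space $Y$ is glued from $Q$ and the preimages of the balls along spheres $S^{2m-1}$. So the wedge of $Q$ and the $(2n+2)$-skeleta of the $Y_a$ has a $(2n+2)$-connected map to $Y$. Over this wedge, identify $E$ with the bundle $E'$ of $X'$ by the identity on $Q$ and by the isomorphisms of the twins elsewhere. Then $X$ and $X'$ have bordant $n$-connected normal maps to the same target. By Theorem \ref{kreck} it remains to split off $S^n\times S^n$ from $X$ when $n$ is even.

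Consider the $(n+1)$-fold cut out by the first $r-1$ equations, and a point $o$ on it away from the exceptional locus. The bundle $\mathcal L_r(-14)$ is very ample. So by Bertini's theorem and finite determinacy, some divisor of $\mathcal L_r$ on this $(n+1)$-fold is smooth outside $o$ and has at $o$ the singularity
$$z_0^7+z_1^3+z_2^2+\dots+z_n^2=0.$$
Hence $X$ contains its Milnor fibre. The Milnor fibre is parallelisable and $(n-1)$-connected, and its intersection form is the sum of $\pm E_8$ and two hyperbolic planes. By the Whitney trick it contains $S^n\times S^n$ minus a disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\tau(\gamma)=(-1)^nTd(\gamma)$ for $\gamma\in\Omega_n$, so that $\tau=\tau(\alpha)$. Let $\delta_1,\dots,\delta_s$ be a basis of $\mathcal K_n$. By Proposition \ref{twins}, for each $i$ there is a finite collection of germs whose total class changes by $\delta_i$ when all of them are replaced by their twins. Call such a collection, in either of its two positions, a {\it switch}.

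We need one more germ. Let $\varepsilon$ be the exceptional divisor of the blow-up of the origin, and put
$$\G_*=\big(\mathrm{Bl}_0\C^m;\ \OO(-(n+1)\varepsilon),\OO(-\varepsilon),\dots,\OO(-\varepsilon)\big).$$
Twisting the pullback of a line bundle by $\OO(l\varepsilon)$, $l\geq0$, changes its holomorphic Euler characteristic by $(-1)^{m-1}\binom lm$. So only the last term of the Koszul resolution of $\OO_X$, for which $l=m$, is affected by $\G_*$. This gives $\tau([\G_*])=-1$. The same resolution shows that
$$P(d):=\tau([X_d])=\sum_{j=0}^r(-1)^{r-j}\binom rj\binom{jd-1}{m}$$
is a polynomial of degree $m$ with positive leading coefficient.

Let $\epsilon>0$ be small and let $R=\lfloor\epsilon\tau\rfloor$. For each $i$ take $R$ switches in each of the two positions. Together they consist of $C_1R$ germs, whose total class has $\tau$ equal to $C_2R$, for some constants $C_1,C_2$. We require $\epsilon|C_2|\leq1/2$. For large $\tau$ let $d$ be the least positive integer with $P(d)\geq\tau-C_2R$. Then $d^m\geq C_3\tau$, with $C_3>0$ independent of $\epsilon$, and
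$$0\leq\nu:=P(d)+C_2R-\tau=O(d^{m-1}).$$
Put $h=\lfloor d/2km\rfloor$. If $\epsilon$ is small enough and $\tau$ is large enough, both depending only on $n$, then $C_1R+\nu\leq h^m$. So the grid has room for all the switches and for $\nu$ copies of $\G_*$. The resulting variety $X$ has $Td(X)=Td(\alpha)$.

By moving the switches we obtain varieties of all classes $[X]+\sum n_i\delta_i$ with $|n_i|\leq R$. They have the same Euler characteristic, so they are diffeomorphic by Lemma \ref{glue}. By Proposition \ref{blow} there are models of total class $\alpha-[X]$. Insert them into each of these varieties. The results are still simply connected and diffeomorphic to each other, and their classes are all the $\alpha+\sum n_i\delta_i$ with $|n_i|\leq R$.
\end{proof}

\section{Diffeomorphic threefolds with arbitrary Todd genus}

We now prove Theorem \ref{C}. Taking products with $\CP^{n-3}$, we may assume that $n=3$.

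Let $B$ be the blow-up of $\CP^2$ at four points $p_i$, with exceptional classes $\varepsilon_i$ and line class $H$. Put
$$x=\varepsilon_1+8\varepsilon_2,\quad x'=4\varepsilon_1+7\varepsilon_2,\quad y=4\varepsilon_3+7\varepsilon_4,\quad y'=\varepsilon_3+8\varepsilon_4,$$
$$A_1=dH-4x-y,\qquad A_2=dH-x-5y,$$
and define $A_1',A_2'$ in the same way from $x',y'$. We fix $d$ large, so that these four classes are very ample. Since $1^2+8^2=4^2+7^2$, we have $A_i\cdot A_j=A_i'\cdot A_j'$, while
\begin{equation}\label{KA}
K_B\cdot(A_1'-A_1)=6,\qquad K_B\cdot(A_2'-A_2)=-8 .
\end{equation}

Let $S\to B$ be the fourfold cover $z_1^2=f_1$, $z_2^2=f_2$, where $f_1,f_2$ are general forms of degrees $2a,2b$, with $a,b\geq d-1$. Its canonical class is the pullback of $K_B+(a+b)H$. The involution $\sigma:(z_1,z_2)\mapsto(-z_1,-z_2)$ has $4ab$ fixed points.

Extend $\sigma$ to $W=S\times(\CP^1)^3$ by $(u,v,w)\mapsto(-u,v,w)$. The map $W\to B\times(\CP^1)^3$ given on the last three factors by $(u^2,v,w)$ is finite and $\sigma$-invariant. Let $T\subset W$ be the intersection of the pullbacks of general divisors of classes $(A_1;1,2,0)$ and $(A_2;1,1,1)$. Thus $T$ is the zero set of an invariant section of
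$$E=\OO(A_1;2,2,0)\oplus\OO(A_2;2,1,1).$$

The first equation defines a smooth ample divisor $T_1\subset S\times(\CP^1)^2$, fibred over $S$ in curves of genus one. The threefold $T$ is a smooth ample divisor in $T_1\times\CP^1$, birational to $T_1$. By the Lefschetz theorem $T\to W$ is $3$-connected.

The fixed locus $W^\sigma$ consists of $8ab$ copies of $\CP^1\times\CP^1$, and $T$ meets each transversally in two points. Let $X$ be the resolution of $T/\sigma$ obtained by blowing up its $16ab$ singular points. Define $E',T',X'$ in the same way from $A_1',A_2'$.

\begin{Lemma}\label{num}
We have $e(T)=e(T')$ and $Td(X')=Td(X)-6$. For suitable $a,b$ the number $Td(X)$ is any prescribed integer.
\end{Lemma}

\begin{proof}
By the adjunction formula
$$e(T)=-K_S\cdot(16A_1+12A_2)+\dots,$$
where the products are taken on $S$, and the omitted terms depend only on $e(S)$ and the $A_i\cdot A_j$. Since $16\cdot6=12\cdot8$, the first claim follows from (\ref{KA}).

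Next, $Td(T)=Td(T_1)=\chi(S,\OO)-\chi(S,\OO(-A_1))$. Quotient singularities are rational, so the holomorphic Lefschetz formula gives $Td(X)=\frac12Td(T)+ab$. With the products now taken on $B$, this is
$$Td(X)=(a-d)(b-d)-d^2-A_1\cdot(K_B+A_1).$$
The second claim follows from (\ref{KA}). For the third take $a=d\pm1$ and $b\geq d$.
\end{proof}

\begin{Lemma}\label{psi}
There are an equivariant diffeomorphism $\Psi$ of $W$ and an equivariant isomorphism $\Psi^*E'\cong E$ of smooth complex bundles, both equal to the identity near $W^\sigma$.
\end{Lemma}

Here $E$ and $E'$ are identified in the obvious way away from the exceptional curves.

\begin{proof}
Since $d$ is large, the curve $f_1=0$ degenerates to a curve with four singular points of the form $\zeta_1^3+\zeta_2^7=0$, lying off $f_2=0$. So before the blow-up our fourfold cover contains eight disjoint copies of the Milnor fibre of $z^2+\zeta_1^3+\zeta_2^7$. They are permuted freely by $\sigma$, and $H$ is trivial on them.

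By an equivariant isotopy, move the sixteen preimages of the $p_i$ so that each copy contains one preimage of each of $p_1,p_2$, or one preimage of each of $p_3,p_4$. Then $S$ contains eight copies of the Milnor fibre blown up twice, which we denote by $U$, and all the exceptional curves lie in them.

The manifold $U$ is simply connected and its boundary is a homology sphere. Its intersection form is unimodular of signature $(2,12)$. If $\varepsilon,\varepsilon'$ are its exceptional classes, then $\varepsilon+8\varepsilon'$ and $4\varepsilon+7\varepsilon'$ are primitive non-characteristic vectors of the same square. For a unimodular form whose indices of inertia are both at least $2$, such vectors are related by an isometry (Wall \cite{W62}). By Freedman's theorem \cite{F,Bo} this isometry is induced by a homeomorphism of $U$ which is the identity near the boundary.

Multiply this homeomorphism by the identity of the last factor $\CP^1$. The only obstruction to making the product smooth by an isotopy relative to the boundary lies in $H^3(U\times\CP^1,\partial;\Z/2)=0$, see \cite{KiS}. We therefore get a diffeomorphism of $U\times(\CP^1)^3$.

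Use it, or its inverse as appropriate, on one copy of $U$ from each $\sigma$-orbit. Extend it by equivariance and by the identity. The resulting $\Psi$ pulls back $x'$ to $x$ and $y'$ to $y$, so it matches the first Chern classes of the summands of $E'$ and $E$ over each $U$. Since $H^1(\partial U\times(\CP^1)^3;\Z)=0$, the identification of the summands over the boundary extends to the interior. We again extend it by equivariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{psi} we can regard $T$ and $T'$ as zero sets of invariant transversal sections of the same bundle $E$. Their restrictions to $W^\sigma$ are holomorphic and transversal, and such sections on $W^\sigma$ form a connected set. Join the restrictions by a path in this set, and extend it to an invariant homotopy over $W$. The action is free outside $W^\sigma$, so we can make the homotopy transversal.

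Its zero set is an equivariant bordism from $T$ to $T'$, whose fixed set consists of $16ab$ arcs running from $T$ to $T'$. Remove tubular neighbourhoods of the arcs and divide by $\sigma$. We obtain a bordism relative to the boundary between $T^\circ/\sigma$ and $T'^\circ/\sigma$, where the circle means that balls around the fixed points are removed.

It is a normal bordism over the homotopy quotient of $W$ by $\sigma$, with the bundle $E-TW$. The normal maps of both ends are $3$-connected, and the Euler characteristics agree by Lemma \ref{num}. So Theorem \ref{kreck} applies. The boundary components $\mathbb RP^5$ are identified by elements of $SO(6)$. These are isotopic to unitary maps, so they extend over the resolutions. Hence
$$X\#g(S^3\times S^3)\cong X'\#g(S^3\times S^3)$$
for some $g$.

Finally, in both $X$ and $X'$ blow up a point, and then a curve of the same genus, at least $g$, in the exceptional plane. This is the connected sum with a simply connected $6$-manifold with $b_3\geq2g$, which splits off $g$ copies of $S^3\times S^3$ by Wall \cite{W66}. The resulting varieties are diffeomorphic, and their Todd genera are given by Lemma \ref{num}.
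\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implication $(3)\Rightarrow(2)$ follows from the homotopy invariance of the Stiefel-Whitney classes and from Novikov's theorem on rational Pontryagin classes \cite{N65}. The implication $(2)\Rightarrow(1)$ is obvious. For $n\leq2$ the Euler and Pontryagin numbers determine all Chern numbers. So assume (1), with $n\geq3$.

Let $\sim$ be the equivalence relation on $\Omega_n$ generated by the pairs of classes of diffeomorphic varieties. Equivalent classes differ by an element of $\mathcal K_n$. The Pontryagin and Stiefel-Whitney numbers determine the oriented cobordism class (Wall's theorem, see \cite{St}). It is therefore enough to show that $\alpha\sim\alpha'$ whenever $\alpha'-\alpha\in\mathcal K_n$.

Given $\alpha$, take a pair from Theorem \ref{C} in which one variety $X$ has $Td(X)=Td(\alpha)$ and the other has $\tau$ larger by $6$. By Proposition \ref{blow} we can insert into both of them models of total class $\alpha-[X]$. Thus every class is equivalent to one with $\tau$ larger by $6$. Iterating, we may assume that $\tau(\alpha)$ and $\tau(\alpha')$ exceed any given constant.

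Join $\alpha$ to $\alpha'$ by a path in the lattice $\alpha+\mathcal K_n$, with steps $\pm\delta_i$, staying within a distance of the straight segment which is bounded in terms of $n$. The linear function $\tau$ is large all along this path. By Theorem \ref{B} any two consecutive points of the path are classes of diffeomorphic varieties. Hence $\alpha\sim\alpha'$.
\end{proof}

\section{Discussion: Milnor-Hirzebruch problem on a fixed manifold}

The two questions of Hirzebruch suggest the following common refinement.

{\it Which finite subsets of $\Omega_n$ consist of the classes of projective structures on a single connected oriented manifold?}

Such a subset lies in one coset of $\mathcal K_n$. For $n\geq3$, Theorem \ref{B} shows that this is sufficient when $(-1)^nTd$ is large compared with the diameter of the subset. The proof of Theorem \ref{A} shows that any two classes in a coset are joined by a finite chain of realisable pairs.

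We have not proved that every pair in a coset is itself realisable. The complete intersections of Section 5 have $(-1)^nTd$ large, while the threefolds of Section 6 provide only special differences. We do not know whether the hypothesis on the Todd genus in Theorem \ref{B} can be removed.

Our construction also gives only finitely many classes on each manifold. Which Chern numbers can be unbounded on a fixed manifold is a different question, raised by Kotschick \cite{K12} and studied by Schreieder and Tasin \cite{ST}.

\end{document}
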